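\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Choosing time delays for nonlinear modeling in polynomial time,\\ with optimal guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonlinear model of a time series can be no better than the time delays
it is given. Existing schemes choose these delays by heuristic search,
often using the error of a local constant model as a score. We show that
this score is NP-hard to minimize even to within a polynomial factor. We
then score an embedding by the error of the best Lipschitz model, and give
a deterministic polynomial time scheme that competes with every
non-uniform embedding on every time series. Given $N$ observations, it
matches the squared error of any $k$ lags to within a factor $1+\eps$
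using $O(k\eps^{-1}\log N)$ lags. When lags carry a price, the overhead
falls to a factor $O(\eps^{-1/2}\log N)$. A description length that
charges $\lambda$ per lag is minimized to within
$O(N^{1/3}(\lambda k\log N)^{2/3})$. Unless P${}={}$NP, the logarithm in
the overhead and the exponents $1/2$ and $2/3$ cannot be improved.
\end{abstract}

\maketitle

Before a model can be fitted, its inputs must be chosen. An omitted input
cannot be recovered by careful fitting, and a superfluous one makes the
model larger. With $d$ candidates there are $2^d$ choices, and inputs that
are useless separately may be decisive together. In this paper we ask how
close an efficient procedure can come to the best choice when nothing is
assumed about the data. We pose the question for a scalar time series,
where the candidates are its own past values.

From observations $x_1,\ldots,x_N$ the method of delays \cite{takens} forms
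the vectors
\begin{equation}\label{uni}
(x_{i-1},x_{i-1-\tau},\ldots,x_{i-1-(k-1)\tau}).
\end{equation}
Judd and Mees \cite{judd} argued that for modeling one should allow any
set of lags $S\subseteq\{1,\ldots,d\}$, and predict $x_i$ from the
{\em non-uniform} embedding
\begin{equation}\label{nonuni}
X_i^S=(x_{i-\ell})_{\ell\in S}.
\end{equation}
Small \cite{small} proposed to choose $S$ by minimum description length.
He assumed that the lags which suit a local constant model also suit the
best nonlinear model, and searched for them with a genetic algorithm.
Later schemes use continuity statistics, mutual information, tree search
or persistent homology \cite{pecora,vlachos,kraemer,tan}. A recent review
describes the problem as combinatorially hard \cite{review}. To our
knowledge none of these schemes has a bound on its distance from the
optimum.

The available rigorous results answer different questions. Bara\'nski,
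Gutman and \'Spiewak \cite{bgs} and \'Spiewak \cite{spiewak} treat the
number of consecutive delays, for typical observables and infinitely long
records. Forward selection is consistent for independent samples if every
insufficient set of inputs can be appreciably improved by a single
addition \cite{foci}. For discrete data that must be fitted exactly, input
selection is a set cover problem with a logarithmic approximation
\cite{almuallim,charikar}, and hardness is known for several notions of
relevance \cite{nock}. For linear models not even a polylogarithmic
overhead in the number of inputs is achievable, under a standard
complexity assumption \cite{foster}.

We give a scheme for real-valued data with arbitrary residual error, which
needs no stationarity, genericity or noise model. We first show why the
criterion of \cite{small} has to be changed. We then introduce a new
criterion, describe the scheme, and prove that its guarantee is
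essentially the best possible. Table \ref{table} summarizes the results.

\begin{table*}
\begin{center}
\begin{tabular}{l|c|c}
objective & achieved in polynomial time & NP-hard\\\hline
local constant error & --- & factor $N^C$, for every $C$\\
error within $1+\eps$, number of lags & overhead $O(\eps^{-1}\ln N)$ &
overhead $\eps^{-1/2+\delta}\ln N$\\
error within $1+\eps$, plus a price per lag & overhead $O(\eps^{-1/2}\ln N)$ &
overhead $\eps^{-1/2+\delta}\ln N$\\
description length per observation & excess $O((\lambda k\ln N/n)^{2/3})$ &
excess $O((\lambda k\ln N/n)^{2/3+\delta})$\\
\end{tabular}
\end{center}
\caption{Guarantees relative to an arbitrary embedding with $k$ lags. The
overhead is the factor multiplying $k$, and $n=N-d$. The lower bounds hold
for every $\delta>0$ and, where $\eps$ appears, for arbitrarily small
constants $\eps$.}
\label{table}
\end{table*}

Throughout, the data are rational, and $i$ and $j$ range over the
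$n=N-d\ge2$ times $d+1,\ldots,N$. The criterion of \cite{small} is
governed by the drop-one-out error
$E_{\rm loc}(S)=\sum_i(x_i-x_{j(i)})^2$. Here $j(i)\ne i$ minimizes the
Euclidean distance from $X^S_{j(i)}$ to $X_i^S$, with ties broken in any
way.

\begin{theorem}\label{local}
For every $C\ge1$ it is NP-hard to distinguish series in $[0,1]$ for which
some nonempty $S$ has $E_{\rm loc}(S)\le N^{-C}$ from those for which
every nonempty $S$ has $E_{\rm loc}(S)\ge1/2$.
\end{theorem}

\pf Take a 3SAT formula and assign the lags $2,\ldots,d$ to its literals.
Let ${\bf e}_\ell$ be the unit vectors of $\mathbb R^d$ and ${\bf 1}$
their sum. Make one {\em test} for each clause and each variable, numbered
$h=1,2,\ldots$ A clause has ${\bf u}_h={\bf 1}/(2d)$, and ${\bf v}_h$ is
the sum of ${\bf e}_\ell$ over its distinct literals. For a variable,
${\bf u}_h$ is the sum of ${\bf e}_\ell$ over its two literals and
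${\bf v}_h=\frac65{\bf e}_1$. Put ${\bf o}_h=10d(h{\bf 1}+{\bf e}_1/2)$.

A block with pattern ${\bf z}$ and target $y$ is the string
$\zeta z_d,\ldots,\zeta z_1,y$ followed by $d$ zeros. We call the time of
$y$ a {\em main} time. The series consists of $d$ zeros and then five
blocks per test: one with pattern ${\bf o}_h$ and target $1$, two with
${\bf o}_h+{\bf u}_h$ and target $1$, and two with ${\bf o}_h+{\bf v}_h$
and target $0$. Choose $\zeta>0$ so that all values other than the $1$'s
are at most $N^{-C-1}$.

Measure distances in units of $\zeta$. Main times of one test are within
$2d$ of each other. So are corresponding times in two blocks of one test
with equal targets. Main times of different tests differ by more than $2d$
in every lag. A main time and a non-main time differ by more than $2d$ in
lag $1$.

Suppose the formula is satisfiable, and let $S$ consist of lag $1$ and the
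true literals. On the coordinates in $S$ we have
$\|{\bf u}_h\|<\|{\bf v}_h\|$ for every $h$. Since the patterns
${\bf o}_h+{\bf u}_h$ and ${\bf o}_h+{\bf v}_h$ occur twice, every main
time is predicted exactly. Every other time has a non-main nearest
neighbor. Thus $E_{\rm loc}(S)\le N^{-C}$.

Conversely, let $E_{\rm loc}(S)<1/2$. The neighbor of the main time with
pattern ${\bf o}_h$ must have target $1$, which forces
$\|{\bf u}_h\|\le\|{\bf v}_h\|$ on $S$. Hence $S$ contains a literal of
every clause and never both literals of a variable, and the formula is
satisfiable. \epf

So no polynomial time search can be guaranteed to optimize this score
unless P${}={}$NP. We therefore dispense with the local constant model,
and with the assumption that it represents the nonlinear one. Fix $L>0$
and let
\[
E(S)=\min_F\sum_i\big(x_i-F(X_i^S)\big)^2,
\]
where $F$ ranges over {\em all} functions that are $L$-Lipschitz in the
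maximum norm. This class contains every autoregression, radial basis model
and neural network that amplifies input errors by at most $L$. Lipschitz
quotients were used to choose model orders in \cite{he}, and Lipschitz
regression for a given metric is studied in \cite{gottlieb}.

Write $\Delta_{ij}(\ell)=L|x_{i-\ell}-x_{j-\ell}|$ and
$\rho_S(i,j)=\max_{\ell\in S}\Delta_{ij}(\ell)$, with $\rho_\emptyset=0$.
Then
\begin{equation}\label{qp}
E(S)=\min\Big\{\sum_i(x_i-f_i)^2:\ f_i-f_j\le\rho_S(i,j)\Big\},
\end{equation}
because any feasible $f$ extends to the model
$F(X)=\max_j(f_j-L\|X-X_j^S\|_\infty)$ \cite{mcshane}. This convex
quadratic program can be solved in polynomial time. As in \cite{small} we
add the cost of the residuals to the cost of the model,
\begin{equation}\label{dl}
DL(S)=\frac n2\ln\frac{E(S)}n+\lambda|S|,
\end{equation}
where the modeler sets the charge $\lambda>0$ for one input.

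Call $\{\ell:\Delta_{ij}(\ell)\ge c\}$, for $c\ge0$, a {\em level set}.
Let $\nu$ be the largest number of runs of consecutive lags in a level
set, and put
\[
\Lambda=\min\{1+2\ln n,\ \nu\}.
\]
Note that $\nu$ is bounded by the number of peaks in the absolute
difference between two windows of the signal, however finely they are
sampled.

\begin{theorem}\label{main}
Given a series, $d$, $L$ and a tolerance $0<\gamma\le1$, a deterministic
algorithm produces a list of lag sets in time polynomial in the input
length and $1/\gamma$. For every lag set $S^*$, with $k=|S^*|$ and
$E^*=(1+\gamma)E(S^*)$, and every $0<\eps\le1$, the following hold.

(a) Some listed $S$ has $E(S)\le(1+\eps)E^*$ and
$|S|\le(1+1/\eps)\Lambda k$.

(b) For every price $\mu\ge0$, some listed $S$ has
\[
E(S)+\mu|S|\le(1+\eps)E^*+41\,\eps^{-1/2}\Lambda\,\mu k .
\]

(c) If $\gamma=1/n$ and $41\lambda\Lambda k\le n$, some listed $S$ has
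\[
DL(S)\le DL(S^*)+18\,n^{1/3}(\lambda\Lambda k)^{2/3}+\tfrac12 .
\]
\end{theorem}

The list does not depend on $\eps$, $\mu$ or $\lambda$. One evaluates
(\ref{qp}) on each member and keeps the best. Part (a) has the form of the
bound of Lin and Vitter for medians \cite{lin}, and we borrow their idea
of covering the heavy sets of a fractional solution. We also borrow the
coupling by quantiles from metric labeling \cite{chekuri}. The new step is
inequality (\ref{key}) below, in which the rounding loss is of second
order. It is responsible for the square root in (b), and for an excess of
order $n^{1/3}$ in (c) where (a) would give $n^{1/2}$.

\medskip
\pf We put $\emptyset$ on the list and treat each $k=1,\ldots,d$ in turn.
We may assume that the targets $x_i$ are not all equal.

We first discretize the fitted values. Let $c_0$ be the smallest positive
number of the form $|x_i-x_j|$ or $|x_i-x_j|-\Delta_{ij}(\ell)$. If
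$E(S)>0$, then $f=x$ violates a constraint of (\ref{qp}) by at least
$c_0$, and so $E(S)\ge c_0^2/2$. For each $i$ take the points $x_i$ and
\[
x_i\pm\frac{c_0\gamma}{2n}\Big(1+\frac\gamma5\Big)^m,\qquad m=0,1,\ldots,
\]
until they span the range of the data. Polynomially many points suffice.
The {\em cells} of $i$ are the closed intervals between consecutive
points, together with $\{x_i\}$. Number them from left to right as
$[a_{i\sigma},b_{i\sigma}]$, and let $\kappa_{i\sigma}$ be the maximum of
$(f-x_i)^2$ over the cell.

We now solve a linear program. Its variables are lag weights $w_\ell\ge0$
with $\sum_\ell w_\ell=k$, and probabilities $p_{i\sigma}\ge0$ with
$\sum_\sigma p_{i\sigma}=1$. It minimizes
$\sum_{i,\sigma}\kappa_{i\sigma}p_{i\sigma}$ subject to
\begin{multline}\label{lp}
\sum_{\sigma'\ge\sigma}p_{i\sigma'}+\sum_{\tau'\le\tau}p_{j\tau'}-1\\
\le w\big(\{\ell:\Delta_{ij}(\ell)\ge a_{i\sigma}-b_{j\tau}\}\big)
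\end{multline}
whenever $i\ne j$ and $a_{i\sigma}>b_{j\tau}$. Here $w(\cdot)$ denotes
total weight. Let $V$ be the optimal value.

We claim that $V\le E^*$. Let $w$ be the indicator of $S^*$ and let $f$
solve (\ref{qp}) for $S^*$. This $f$ lies in the range of the data, since
clipping preserves feasibility. Concentrate $p_i$ on a cell containing
$f_i$, using $\{x_i\}$ if $f_i=x_i$. The left side of (\ref{lp}) is
positive only if $f_i\ge a_{i\sigma}$ and $f_j\le b_{j\tau}$. In that case
it equals $1$, and $S^*$ meets the set on the right. The cost is zero if
$E(S^*)=0$, and otherwise it is at most
\[
(1+\gamma/5)^2E(S^*)+c_0^2\gamma^2/(4n)\le E^*.
\]

Next we turn the optimal $w$ into lag sets. For each $\omega>0$ that is
the weight of a level set, we list a set of at most $\Lambda k/\omega$
lags that meets every level set of weight at least $\omega$. There are two
constructions, and we take the smaller result.

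The level sets of one pair $i,j$ are nested, so fewer than $n^2$ sets need
to be met. By averaging over $w/k$, some lag meets a fraction $\omega/k$
of those still unmet. Greedy selection therefore stops within
$1+(2k/\omega)\ln n\le(1+2\ln n)k/\omega$ steps. Alternatively, lay the
lags in order along $(0,k]$ as half-open intervals of lengths $w_\ell$,
and select those containing a multiple of $\omega/\nu$. This selects at
most $\nu k/\omega$ lags and meets every run of weight at least
$\omega/\nu$. Each level set to be met contains such a run.

This completes the algorithm. For every $0<\theta<1$ the list contains a
set $S_\theta$, with $|S_\theta|\le\Lambda k/\theta$, that meets all level
sets of weight greater than $\theta$. It remains to bound $E(S_\theta)$.

For $0<\alpha<1$ let $[a_i(\alpha),b_i(\alpha)]$ be the first cell at
which the cumulative sum of the optimal $p_i$ reaches $\alpha$. Let
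$e_i(\alpha)$ be the square root of its cost, and put
$J(\alpha)=\sum_ie_i(\alpha)^2$. Then $\int_0^1J=V$. For all $i,j$ and
$0<\alpha<1-\theta$,
\begin{equation}\label{shift}
a_i(\alpha)-b_j(\alpha+\theta)\le\rho_{S_\theta}(i,j).
\end{equation}
This is clear if the left side is not positive, which covers $i=j$.
Otherwise the left side of (\ref{lp}) for these two cells exceeds
$(1-\alpha)+(\alpha+\theta)-1=\theta$, so $S_\theta$ meets the level set
on its right.

For any probability density $K$ on $(0,1-\theta)$ define
\begin{align*}
f_i^-&=\int K(\alpha)\,a_i(\alpha)\,d\alpha,\\
f_i^+&=\int K(\alpha)\,b_i(\alpha+\theta)\,d\alpha,
\end{align*}
and $f_i=\max_j(f_j^--\rho_{S_\theta}(i,j))$. The triangle inequality
makes $f$ feasible in (\ref{qp}), and (\ref{shift}) gives
$f_i^-\le f_i\le f_i^+$. Therefore
\begin{equation}\label{sandwich}
|x_i-f_i|\le\max\Big\{\int K e_i,\ \int K e_i(\cdot+\theta)\Big\}.
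\end{equation}
With $K$ uniform, Jensen's inequality gives $E(S_\theta)\le V/(1-\theta)$.
The choice $\theta=\eps/(1+\eps)$ proves (a).

For (b) we use smooth densities. Let $\psi\ge0$ be a Lipschitz function on
$\mathbb R$ that vanishes outside $(0,1)$, and write $\|\cdot\|$ for the
$L^2$ norm. We claim that
\begin{equation}\label{key}
\big(\|\psi\|^2-\theta^2\|\psi'\|^2\big)_+\,E(S_\theta)\le\int_0^1\psi^2J .
\end{equation}
We may assume that the bracket is positive. Put
$D=\|\psi-\psi(\cdot+\theta)\|^2\le\theta^2\|\psi'\|^2$ and
\[
I=\int\psi\,\psi(\cdot+\theta)=\|\psi\|^2-D/2>0,
\]
and take $K=\psi\,\psi(\cdot+\theta)/I$. Apply the Cauchy--Schwarz
inequality in (\ref{sandwich}), pairing $e_i$ with $\psi$ and
$e_i(\cdot+\theta)$ with $\psi(\cdot+\theta)$. Both integrals are then at
most $\|\psi\|\,\|\psi e_i\|/I$. Squaring and summing over $i$ gives
$E(S_\theta)I^2/\|\psi\|^2\le\int\psi^2J$. Since
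$I^2/\|\psi\|^2\ge\|\psi\|^2-D$, the claim follows.

We know only the integral of $J$, so we combine (\ref{key}) over a
quadratic partition of unity, as in the localization formula for
Schr\"odinger operators \cite{cycon}. On $(0,1)$ let
$u=2\min\{\alpha,1-\alpha\}$, and for $s>0$ put
\[
\psi_s=\min\{u/s,\ s/u\},\qquad\theta_s=\theta_0\min\{s,1\}^{2/3},
\]
where $18\theta_0^2=\eps/(1+\eps)$. Then
$\int_0^\infty\psi_s(\alpha)^2\,ds/s=1$ for each $\alpha\in(0,1)$. Direct
integration gives
\begin{align*}
\|\psi_s\|^2&=\tfrac43s-s^2,&\|\psi_s'\|^2&\le\tfrac{16}{3s}&&(s\le1),\\
\|\psi_s\|^2&=\tfrac1{3s^2},&\|\psi_s'\|^2&=\tfrac4{s^2}&&(s\ge1),
\end{align*}
and hence
\begin{align*}
\int_0^\infty\theta_s^2\|\psi_s'\|^2\,\frac{ds}s&\le(16+2)\theta_0^2=\frac\eps{1+\eps},\\
\int_0^\infty\frac{\|\psi_s\|^2}{\theta_s}\,\frac{ds}s&=\frac{4-\frac34+\frac16}{\theta_0}=\frac{41}{12\,\theta_0}.
\end{align*}
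The measure $(\|\psi_s\|^2-\theta_s^2\|\psi_s'\|^2)_+\,ds/s$ therefore has
total mass between $1/(1+\eps)$ and $1$. Normalize it, and let
$\langle\cdot\rangle$ denote the resulting average over the listed sets
$S=S_{\theta_s}$. Integrating (\ref{key}) and the bound on $|S_\theta|$
gives
\begin{align*}
\langle E(S)\rangle&\le(1+\eps)V\le(1+\eps)E^*,\\
\langle|S|\rangle&\le(1+\eps)\frac{41\Lambda k}{12\,\theta_0}\le\frac{41\Lambda k}{\sqrt\eps}.
\end{align*}
Some listed set does at least as well as the average of $E(S)+\mu|S|$,
which proves (b).

For (c), both sides are $-\infty$ if $E(S^*)=0$. Otherwise the concavity
of the logarithm gives
\[
\langle DL(S)\rangle\le DL(S^*)+\frac{n\eps+1}2+\frac{41\lambda\Lambda k}{\sqrt\eps}.
\]
Take $\eps=(41\lambda\Lambda k/n)^{2/3}$ and note that
$\frac32\,41^{2/3}<18$. \epf

The linear program also supplies a certificate: no embedding with $k$ lags
has error below $V/(1+\gamma)$. The output of any heuristic can be checked
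against this number.

The guarantee carries over to new data. Suppose that the observations lie
in $[0,1]$, and clip all models to that range. The squared error is then a
$2(1+L)$-Lipschitz function of $(x_i,\ldots,x_{i-d})$ in the maximum norm.
Let $W$ be the $1$-Wasserstein distance between the empirical law of these
vectors and the law on which the model is to be tested. The two mean
square errors of any model differ by at most $2(1+L)W$. So the model from
(a) has a test error of at most $(1+\eps)(1+\gamma)$ times that of the
best $L$-Lipschitz model on $S^*$, plus $10(1+L)W$. For a stationary
ergodic source and fixed $d$, the distance $W$ to the stationary law tends
to zero almost surely.

We now show that the overhead in (b) cannot be substantially reduced.

\begin{theorem}\label{hard}
For every $0<\delta<1/2$ there are arbitrarily small $\eps>0$ for which
the following holds, with $A=\eps^{-1/2+\delta}\ln N$. Given a scalar
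series and numbers $d$, $L$, $k$ and $E_0>0$, it is NP-hard to distinguish
between:

(yes) some $S$ with $|S|\le k$ has $E(S)\le E_0$;

(no) every $S$ with $|S|\le Ak$ has $E(S)\ge(1+2\eps)E_0$, and every $S$
has $E(S)\ge(1-10\eps)E_0$.
\end{theorem}

This gives the remaining entries of Table \ref{table}. For the price
$\mu=12\eps E_0/(Ak)$, every $S$ has $E(S)+\mu|S|\ge(1+2\eps)E_0$ in the
no case. An algorithm with error factor $1+\eps$ and overhead $A/13$ would
return a smaller value in the yes case. The constant $13$ is absorbed by
adjusting $\delta$.

Similarly, take $\lambda=8n\eps/(Ak)$ and $D_0=\frac n2\ln(E_0/n)$. For
small $\eps$, every $S$ has $DL(S)\ge D_0+n\eps/2$ in the no case. In the
yes case some $S$ with at most $k$ lags has $DL(S)\le D_0+8n\eps/A$. Now
$\lambda k\ln N/n=8\eps^{3/2-\delta}$ and
$(\frac32-\delta)(\frac23+\delta)>1$. An excess of
$O(n(\lambda k\ln N/n)^{2/3+\delta})$ would thus be below $n\eps/4$ for
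small $\eps$, and would separate the two cases.

The proof uses three known results. The {\em value} of a constraint system
is the largest fraction of its constraints that can be satisfied together.

(I) Minzer and Zheng \cite{minzer}: for each $r\ge2$ and all large $R$, a
3SAT formula can be converted in polynomial time to a system of
constraints, each on $r$ distinct variables with $R$ possible values. The
value is at least $0.9$ if the formula is satisfiable and at most
$R^{-(r-1-1/r)}$ otherwise.

(II) Dinur and Steurer \cite{dinur}: a 3SAT formula of size $M$ can be
converted in polynomial time to a label cover instance, of value $1$ if it
is satisfiable and at most $(\log M)^{-3}$ otherwise. Such an instance is
a bipartite graph whose vertices take labels in a set $\Sigma$ of
polynomial size. Each edge $(u,u')$ carries a map
$\pi:\Sigma\to\Sigma\cup\{\bot\}$ and is satisfied by labels
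$\beta,\beta'$ when $\pi(\beta)=\beta'$.

(III) Alon, Goldreich, H{\aa}stad and Peralta \cite{aghp}: for
$t=\lceil\log_2M\rceil$ and any length polynomial in $M$, one can
construct in polynomial time a multiset of bit strings of that length on
which any $t$ positions are within total variation $1/M$ of uniform.

We build chains of $m$ groups of observations, each chain having an error
of order $m$. Cutting one link of a chain saves about $1/m$, and cutting
all of them saves little more. A relative gain of order $m^{-2}$ is thus
hidden behind a choice among order $m$ links, which is the source of the
square root. The logarithm comes from label cover, as it does for set
cover \cite{lund}.

\medskip
\pf Choose $r\ge10$ with $(1+1/r)(1-2\delta)<1-3/r$, and then choose $R$
large. Apply (I) to a formula to obtain a system $\Psi$. Pad the formula
to a size $M$ that exceeds the size of $\Psi$ and is large in terms of $r$
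and $R$. Apply (II) to obtain an instance $\Phi$, and let $\Omega_0$ be
the multiset from (III) with positions indexed by $\Sigma\cup\{\bot\}$.

If the constraints of $\Psi$ have on average more than $R^{1+1/r}$
satisfying tuples, a random assignment shows that the formula is
satisfiable, and we output a trivial yes instance. Otherwise put
$q=\lceil4R^{1+1/r}\rceil$, and replace each constraint having more than
$q$ satisfying tuples by one having none. This affects at most a quarter
of the constraints, so in the satisfiable case the value is still at least
$0.6$.

Next we even out the degrees. If $\Psi$ has $H$ constraints, take $H$
copies of it, and in copy $j$ rename each variable $v$ as
$(v,\,j\bmod\deg v)$. The value is unchanged. There are now $n_1\le rH$
variables, and each occurs in a fraction at most $2/H\le2r/n_1$ of the
constraints. After the same operation $\Phi$ has $n_2$ vertices, each on a
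fraction at most $4/n_2$ of the edges.

We first construct a table whose rows have targets and whose columns play
the role of lags. Its error is defined by (\ref{qp}), with $\rho_S$ the
largest difference of entries in the columns of $S$. Put $m=4q+2$ and
$\Omega=\Omega_0^r\times\{0,1\}^{r-1}$. For each constraint $C$ of $\Psi$
and edge $e$ of $\Phi$ make a {\em chain} of groups $g=0,\ldots,m-1$.
Group $g$ has $W_g$ identical rows for each element of $\Omega$, where
$W_0=W_{m-1}=m$ and $W_g=1$ otherwise. The target is $1+1/m$ in group $0$
and $-1/m$ in group $m-1$. In the other groups it is $3$ for even $g$ and
$-2$ for odd $g$.

One {\em position} column has the entry $10mc+g$ in group $g$ of the
$c$th chain. The other columns are indexed by $(v,a,u,\beta)$, where $a$
is a value of the variable $v$ of $\Psi$ and $\beta$ is a label of the
vertex $u$ of $\Phi$. For an edge $e=(u,u')$ with map $\pi$, the
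{\em lock} $(v,a,e)$ consists of the columns $(v,a,u,\cdot)$ and
$(v,a,u',\cdot)$. A set $S$ {\em opens} the lock if it contains both
$(v,a,u,\beta)$ and $(v,a,u',\pi(\beta))$ for some $\beta$. The lock is
{\em intact} if it is not opened and $S$ contains at most $t$ of its
columns.

Let $C$ have variables $v_1,\ldots,v_r$. To its $j$th satisfying tuple
$(a_1,\ldots,a_r)$ assign the groups $4j-2$ and $4j-1$ of the chain
$(C,e)$. We call this pair a {\em link}, with locks $(v_h,a_h,e)$ for
$h=1,\ldots,r$. Consider the row
$(\xi^1,\ldots,\xi^r,s_1,\ldots,s_{r-1})\in\Omega$ of either group $g$,
and define the bit $s_r$ by $s_1+\cdots+s_r\equiv g\pmod2$. Give this row
the entries
\begin{align*}
(-1)^{\xi^h_{\pi(\beta)}+s_h}&\quad\mbox{in column }(v_h,a_h,u,\beta),\\
(-1)^{\xi^h_{\beta'}}&\quad\mbox{in column }(v_h,a_h,u',\beta').
\end{align*}
All remaining entries of the table are zero.

If $S$ opens all the locks of a link, the product of the $2r$ opening
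columns is $(-1)^g$. Every row of one group is then at distance $2$ from
every row of the other.

Suppose instead that lock $h$ is intact. Its columns in $S$ involve at
most $t$ bits of $\xi^h$, so we may treat $\xi^h$ as uniform at a cost of
$1/M$ in total variation. The bits used on the $u$ side are then disjoint
from those used on the $u'$ side, so the law of these columns does not
depend on $s_h$. The other $r-1$ bits $s_{h'}$ are uniform in both groups.
Apart from position, the columns of $S$ therefore have laws in the two
groups that differ by at most $2/M$. Random rows of the two groups can
thus be coupled to be within distance $1$ with probability at least
$1-2/M$, and they are always within distance $2$.

We now compute the error of one chain. Let $f^0$ be $1$ on even groups and
$0$ on odd groups. For a feasible fit $f$ let $z_g$ be the mean of $f-f^0$
on group $g$, and put $D_g=(-1)^g(z_g-z_{g+1})$. By Jensen's inequality
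the error of the chain, divided by $|\Omega|$, is at least
\begin{equation}\label{chain}
B+\sum_{g=0}^{m-1}W_gz_g^2-2\sum_{g=0}^{m-2}D_g,\qquad B=4m-8+\frac2m,
\end{equation}
with equality if $f$ is constant on groups. Adjacent groups that do not
form a link are within distance $1$, so there $D_g\le0$. This includes all
odd $g$. A link with an intact lock has $D_g\le2/M$. We obtain three
facts.

(i) If every link has an intact lock, (\ref{chain}) is at least $B-m/M$.

(ii) In all cases
\[
\sum_gD_g=z_0-z_{m-1}+2\sum_{g\ {\rm odd}}D_g\le z_0-z_{m-1}.
\]
Since $W_0=W_{m-1}=m$, (\ref{chain}) is at least $B-2/m$.

(iii) Suppose $S$ contains the position column and opens all the locks of
a link $(g,g+1)$. Take $f=f^0+2/(3m)$ on groups up to $g$, and
$f=f^0-2/(3m)$ on the rest. Then (\ref{chain}) is at most $B-4/(3m)$.
These fits, together with $f^0$ on any other chains, are jointly feasible.
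Indeed, on adjacent groups other than the chosen links they differ by $1$.
All other pairs of distinct groups are at distance at least $2$, and no
two fitted values differ by more than $2$.

Let $Q$ be $|\Omega|$ times the number of chains. If the formula is
satisfiable, fix optimal assignments of $\Psi$ and $\Phi$. Select the
position column and the $n_1n_2$ columns $(v,a,u,\beta)$ that agree with
both assignments. Fact (iii) applies to a fraction at least $0.6$ of the
chains, so the error is at most $Q(B-0.8/m)$.

Now suppose that the formula is unsatisfiable. Put $Y=R^{1-3/r}$ and
$G=Yt/(160r)$, and let $|S|\le Gn_1n_2$. Let $U_e(v)$ be the set of values
$a$ for which the lock $(v,a,e)$ is not intact. We bound the mean of
$\sum_{v\in C}|U_e(v)|$ over a random chain $(C,e)$.

A given column has $v\in C$ and $u\in e$ with probability at most
$8r/(n_1n_2)$. So locks with more than $t$ columns in $S$ contribute at
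most $8rG/t=Y/20$ to the mean. For the other locks, fix $(v,a)$ and label
each vertex $u$ by a random $\beta$ with $(v,a,u,\beta)\in S$, or
arbitrarily if there is none. An edge whose lock is opened and has at most
$t$ columns in $S$ is satisfied with probability at least $t^{-2}$. Such
edges therefore form a fraction at most $t^2(\log M)^{-3}$, and these
locks contribute at most $rRt^2(\log M)^{-3}\le1$. By Markov's inequality
the sum exceeds $Y$ on a fraction at most $1/20+1/Y\le0.06$ of the chains.

Consider any other chain that has a link with no intact lock. Its
constraint has a satisfying tuple in $\prod_{v\in C}U_e(v)$, and each
factor has at most $Y$ elements. Fix $e$ and assign to each $v$ a random
element of $U_e(v)$, or any value if this set is empty. Each such
constraint is satisfied with probability at least $Y^{-r}$. By (I) these
chains form a fraction at most $Y^rR^{-(r-1-1/r)}=R^{-2+1/r}\le0.04$.

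Thus (i) applies to at least $0.9$ of the chains and (ii) to the rest. The
error is at least
\[
Q(B-m/M-0.2/m)\ge Q(B-0.25/m).
\]
Without any bound on $|S|$ it is at least $Q(B-2/m)$.

It remains to write the table as a scalar series. Number its columns
$2,\ldots,d$ and let $X$ bound their entries in absolute value. For each
row write its entries divided by $L$, from column $d$ down to column $2$,
then the marker $(X+10)/L$, and then its target. Concatenate these blocks
and take $L=10mN(X+10)$. Between the times of the targets, lag $\ell\ge2$
reproduces column $\ell$ and lag $1$ contributes nothing. The lower bounds
for the table therefore hold for the series.

In the satisfiable case add lag $1$, and fit the value $0$ at all other
times. This is feasible, because $\Delta_{ij}(1)\ge10$ between the time of
a target and any other time. It adds at most $N(X+10)^2/L^2\le0.05/m$ to
the error. Now set
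\[
k=n_1n_2+2,\quad E_0=Q\Big(B-\frac{3}{4m}\Big),\quad\eps=\frac1{16m^2}.
\]
The yes case follows. Since $2m\le E_0/Q\le4m$, we have
$(1+2\eps)E_0\le Q(B-0.25/m)$ and $(1-10\eps)E_0\le Q(B-2/m)$. As
$k\le2n_1n_2$, the no case follows provided that $A\le G/2$.

To check this, note that $N\le M^{C_0r}$ for an absolute constant $C_0$,
because $M$ was chosen after $\Psi$. Hence
\[
G/2\ge\frac{R^{1-3/r}\ln N}{320\,C_0r^2},
\]
while $\eps^{-1/2}=4m\le100R^{1+1/r}$. By the choice of $r$, we have
$A\le G/2$ for all large $R$. Finally, $\eps\to0$ as $R\to\infty$. \epf

Non-uniform embeddings have usually been chosen by applying a heuristic
search to a substitute for the model of interest. We have shown that the
local constant substitute cannot be optimized in general, whereas the
error of the best Lipschitz model can be, at the cost of extra lags. When
lags carry a price, the overhead needed to come within $1+\eps$ of the
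best error in polynomial time is $\eps^{-1/2+o(1)}\log N$, unless
P${}={}$NP.

These are worst-case results, and we report no numerical experiments. The
linear program is large, the constants are not optimized, and the hard
series are artificial. The bounds are most informative for long windows in
which a few lags suffice. For a strict limit on the number of lags, the
best dependence on $\eps$ lies between $\eps^{-1/2+o(1)}$ and $\eps^{-1}$
and remains open. With $\Lambda=1+2\ln n$, the proof of Theorem \ref{main}
uses only the targets and the distances $\Delta_{ij}(\ell)$. It therefore
applies unchanged to multivariate series, to longer prediction horizons,
and to the choice of inputs in any Lipschitz least squares regression.

\begin{thebibliography}{99}
\bibitem{takens} F. Takens, Lecture Notes in Math. {\bf 898}, 366 (1981).
\bibitem{judd} K. Judd and A. Mees, Physica D {\bf 120}, 273 (1998).
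\bibitem{small} M. Small, {\em Optimal time delay embedding for nonlinear
time series modeling}, arXiv:nlin/0312011.
\bibitem{pecora} L. M. Pecora, L. Moniz, J. Nichols and T. L. Carroll,
Chaos {\bf 17}, 013110 (2007).
\bibitem{vlachos} I. Vlachos and D. Kugiumtzis, Phys. Rev. E {\bf 82},
016207 (2010).
\bibitem{kraemer} K. H. Kraemer, M. Gelbrecht, I. Pavithran, R. I. Sujith
and N. Marwan, Nonlinear Dyn. {\bf 108}, 1525 (2022).
\bibitem{tan} E. Tan, S. Algar, D. Corr\^ea, M. Small, T. Stemler and
D. Walker, Chaos {\bf 33}, 032101 (2023).
\bibitem{review} E. Tan, D. Walker, M. Small and B. Thorne,
{\em Dynamics, complexity and time series analysis}, arXiv:2601.04515.
\bibitem{bgs} K. Bara\'nski, Y. Gutman and A. \'Spiewak, {\em Prediction
of dynamical systems from time-delayed measurements with
self-intersections}, arXiv:2212.13509.
\bibitem{spiewak} A. \'Spiewak, {\em On the convergence of the False
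Nearest Neighbours algorithm}, arXiv:2611.18087.
\bibitem{foci} M. Azadkia and S. Chatterjee, Ann. Statist. {\bf 49}, 3070
(2021).
\bibitem{almuallim} H. Almuallim and T. G. Dietterich, Artif. Intell.
{\bf 69}, 279 (1994).
\bibitem{charikar} M. Charikar, V. Guruswami, R. Kumar, S. Rajagopalan and
A. Sahai, in {\em Proc. 41st FOCS} (2000), p. 631.
\bibitem{nock} R. Nock and M. Sebban, Lecture Notes in Artif. Intell.
{\bf 1968}, 224 (2000).
\bibitem{foster} D. Foster, H. Karloff and J. Thaler, {\em Variable
selection is hard}, arXiv:1412.4832.
\bibitem{he} X. He and H. Asada, in {\em Proc. American Control
Conference} (1993), p. 2520.
\bibitem{gottlieb} L.-A. Gottlieb, A. Kontorovich and R. Krauthgamer, IEEE
Trans. Inf. Theory {\bf 63}, 4838 (2017).
\bibitem{mcshane} E. J. McShane, Bull. Amer. Math. Soc. {\bf 40}, 837
(1934).
\bibitem{lin} J.-H. Lin and J. S. Vitter, in {\em Proc. 24th STOC} (1992),
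p. 771.
\bibitem{chekuri} C. Chekuri, S. Khanna, J. Naor and L. Zosin, SIAM J.
Discrete Math. {\bf 18}, 608 (2005).
\bibitem{cycon} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon,
{\em Schr\"odinger Operators} (Springer, 1987), Ch. 3.
\bibitem{minzer} D. Minzer and K. Z. Zheng, {\em Near optimal hardness of
approximating $k$-CSP}, arXiv:2510.23991.
\bibitem{dinur} I. Dinur and D. Steurer, {\em Analytical approach to
parallel repetition}, in {\em Proc. 46th STOC} (2014), arXiv:1305.1979.
\bibitem{aghp} N. Alon, O. Goldreich, J. H{\aa}stad and R. Peralta, Random
Struct. Algorithms {\bf 3}, 289 (1992).
\bibitem{lund} C. Lund and M. Yannakakis, J. ACM {\bf 41}, 960 (1994).
\end{thebibliography}

\end{document}
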